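\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fav}{\operatorname{Fav}}

\begin{document}

\title{Short proofs of quantitative visibility estimates in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The visibility of a planar set from a point is the normalized length of its radial projection. Bond, {\L}aba and Zahl bounded the visibility of the $n$-th generation of a self-similar one-set by the square root of the Favard length of generation $C\log n$. We prove this, with $n/2$ in place of $C\log n$, by one linearization and the Cauchy--Schwarz inequality. We also give a short proof of their lower bounds for more general sets, correcting the range of one parameter. In dimensions below one the proof is elementary and gives a sharp estimate.
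\end{abstract}

\section{Introduction}

For $a\in\RR^2$ and $x\neq a$, let $P_a(x):=(x-a)/|x-a|\in\sss^1$. The \textbf{visibility} of a compact set $S\subset\RR^2$ from the \textbf{vantage point} $a$ is
\begin{equation*}
\vis(a;S):=\frac1{2\pi}|P_a(S\setminus\{a\})|.
\end{equation*}

Marstrand \cite{Marstrand} showed that a purely unrectifiable one-set has visibility zero from all points outside a set of dimension at most 1. Simon and Solomyak \cite{SS} showed that there are no exceptional points if the set is also self-similar and satisfies the Open Set Condition. Bond, {\L}aba and Zahl \cite{BLZ} then proved two theorems at finite scales: a pointwise upper bound for self-similar sets, and a lower bound, valid outside a small set of vantage points, for sets that do not concentrate near lines.

We give short proofs of both theorems, in Sections \ref{upper} and \ref{lower} respectively. The two sections are independent of each other. The only outside result they use is Bourgain's projection theorem, which \cite{BLZ} also uses, and which we need only for the case $\alpha=1$ of Theorem \ref{thm-lower}(B). All references to statements in \cite{BLZ} are to the arXiv version dated July 8, 2014.

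\subsection{Upper bounds for self-similar sets}

Let $s\geq2$ and $0<\rho\leq 1/s$, and let $T_i(x)=\rho x+z_i$ for $i=1,\dots,s$, where the points $z_i\in\RR^2$ are not all equal. Let $\cJ$ be the non-empty compact set with $\cJ=\bigcup_iT_i(\cJ)$. Its \textbf{generations} are the decreasing sets $\cJ_n$, where $\cJ_0$ is the convex hull of $\cJ$ and $\cJ_{n+1}=\bigcup_iT_i(\cJ_n)$. The setting of \cite{BLZ} is $\rho=1/s$ with the Open Set Condition. The standard example is the 4-corner set $\cK$, generated by the four homotheties of ratio $1/4$ that fix the vertices of the unit square.

Write $\pi_\theta(x)=x_1\cos\theta+x_2\sin\theta$. The \textbf{Favard length} of $S$ is
\begin{equation*}
\Fav(S):=\frac1\pi\int_0^\pi|\pi_\theta(S)|\,d\theta .
\end{equation*}
Theorem 1.3 of \cite{BLZ} states that for $a\notin\cJ$,
\begin{equation}\label{e-old}
\vis(a;\cJ_n)\leq C_1\sqrt{\Fav(\cJ_{C_2\log n})}.
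\end{equation}
Its proof follows stacks of discs through the generations by means of the Hardy--Littlewood maximal function. It also uses the fact that most words of length $n$ contain every word of length $c\log n$, and this is the source of the logarithm. Our argument needs neither ingredient, and it gives more.

\begin{theorem}\label{thm-upper}
For all $a\notin\cJ$ and $n\geq0$,
\begin{equation}\label{e-new}
\vis(a;\cJ_n)\leq C\sqrt{\Fav(\cJ_{\lfloor n/2\rfloor})}.
\end{equation}
The constant depends on $a$ and the maps $T_i$, and is uniform for $a$ in any compact set disjoint from $\cJ$.
\end{theorem}

Since the generations decrease, \eqref{e-new} implies \eqref{e-old} for every choice of $C_2$. No separation condition is needed. (If $\rho>1/s$ and the Open Set Condition holds, then $\dim\cJ>1$. In that case $\Fav(\cJ)>0$ by Marstrand's projection theorem, and both inequalities are trivial.)

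Power laws for Favard length now give power laws for visibility. Nazarov, Peres and Volberg \cite{NPV} proved that $\Fav(\cK_n)\leq C_pn^{-p}$ for all $p<1/6$, and a preprint of Marshall \cite{Marshall} extends this to $p<1/5$. For such $p$ and every $a\notin\cK$ we obtain
\begin{equation*}
\vis(a;\cK_n)\leq Cn^{-p/2},
\end{equation*}
whereas \eqref{e-old} gives $C(\log n)^{-p/2}$.

\subsection{Lower bounds on visibility}\label{intro-lower}

We use the classes of sets introduced in \cite[Definitions 1.4 and 1.5]{BLZ}. Here $S^r$ denotes the $r$-neighbourhood of $S$.

\begin{definition}
Let $0<\alpha\leq1$. Let $\cA\subset[0,1]^2$ be a non-empty union of closed $\delta$-balls, with no point in more than $C_0$ of them, and let $\mu(E):=|\cA\cap E|/|\cA|$. We call $\cA$ an \textbf{$(\alpha,C_0,\delta)$--set that is unconcentrated on lines} if
\begin{equation}\label{e-def}
C_0^{-1}\delta^{2-\alpha}\leq|\cA|\leq C_0\delta^{2-\alpha},\qquad
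\mu(B(x,r))\leq C_0r^\alpha,\qquad
\mu(\ell^{1/C_0})\leq\frac1{10}
\end{equation}
for all balls $B(x,r)$ and all lines $\ell$. For $0<\kappa\leq1/2$, such a set is a \textbf{$(\kappa,C_0,\delta)$--unrectifiable one-set} if $\alpha=1$ and every rectangle $Q$ with sides $r_1\leq r_2$ satisfies
\begin{equation}\label{e-rect}
\mu(Q)\leq C_0r_1^\kappa r_2^{1-\kappa}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm-lower}
Let $U\subset\RR^2$ be compact, let $\cA$ be an $(\alpha,C_0,\delta)$--set that is unconcentrated on lines, and let $0<\lambda\leq1$. Put
\begin{equation*}
G:=\{a\in U:\ \vis(a;\cA)<\lambda\},\qquad
\Lambda:=\begin{cases}(\lambda\delta^{\alpha-1})^{1/\alpha},&\alpha<1,\\ \lambda|\log\delta|,&\alpha=1.\end{cases}
\end{equation*}
\textbf{(A)} We have $|G|\leq C\Lambda^2$. In particular,
\begin{equation}\label{e-A}
|G|\leq C|\log\delta|^2\,\delta^{-2+2\alpha}\lambda^2.
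\end{equation}
\textbf{(B)} Suppose that $2/3<\alpha<1$, or that $\cA$ is a $(\kappa,C_0,\delta)$--unrectifiable one-set. There are $\epsilon_0,\epsilon_1>0$, depending only on $\alpha$ or $\kappa$, such that for $\lambda<\delta^{\alpha/2-\epsilon_0}$,
\begin{equation}\label{e-B}
|G|\leq C|\log\delta|\,\delta^{-2+2\alpha}\lambda^{2+\epsilon_1}.
\end{equation}
Moreover, for every $0<\alpha<1$ and $\eta>0$, the estimate \eqref{e-B} holds for $\lambda<\delta^{1-\alpha+\eta}$, with $\epsilon_1=2\eta(1-\alpha)/\alpha$.

The constants $C$ depend only on $U,\alpha,C_0$ and, where they occur, $\kappa$ and $\eta$.
\end{theorem}

This contains Theorem 1.6 of \cite{BLZ}, with one necessary correction. There \eqref{e-B} is asserted for $\lambda<\delta^{\alpha/2-\epsilon_0}$ also when $\alpha\leq2/3$, and that assertion is false.

To see this, let $\alpha<1$, and let $U$ be a closed disc disjoint from $[0,1]^2$. The set $\cA$ consists of $O(\delta^{-\alpha})$ balls, each subtending an angle $O(\delta)$ at every $a\in U$. Hence $G=U$ for $\lambda=C\delta^{1-\alpha}$ with $C$ large. For this $\lambda$, the right side of \eqref{e-B} tends to $0$ with $\delta$, whatever the power of the logarithm. Yet if $\alpha\leq2/3$, then $1-\alpha\geq\alpha/2$, so that $\lambda<\delta^{\alpha/2-\epsilon_0}$ for small $\delta$.

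The same observation shows that the exponent $1-\alpha$ in the last part of (B) cannot be lowered. In Section \ref{example} we construct sets $\cA$ for every $\alpha<1$ and all small $\delta$, and show that the bound $|G|\leq C\Lambda^2$ is sharp for them.

\subsection{Acknowledgement of earlier ideas}

The work closest to our proof of Theorem \ref{thm-upper} is that of {\L}aba, McDonald and Taylor \cite{LMT}, which builds on Cladek, Davey and Taylor \cite{CDT}. They compare nonlinear and linear projections on pieces of size $\delta$ at resolution $\delta^2$. From this they bound the \emph{average}, over a family of nonlinear projections, of the projected length of generation $n$ by the Favard length of generation $\lfloor n/2\rfloor$. Step 1 of our proof is this linearization. Our addition is Step 2, which works at a single vantage point, where there is no parameter to average over. The principle behind that step, that crowded directions are few, is already present in \cite{SS,BLZ}.

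The counting inequality in Section \ref{lower} is a form of the energy method of Kaufman \cite{Kaufman} and Mattila \cite{Mattila}; radial versions appear in \cite[Section 2.3]{BLZ}. The plan for part (B) when $\alpha=1$ comes from \cite{BLZ}: restrict to a line, prove non-concentration there, and apply Bourgain's theorem after a projective map. Our simplification is to obtain all the other estimates from one inequality, applied to three measures. This removes the discretization of points and lines, the dyadic pigeonholing and the bilinear reduction of \cite{BLZ}. It also removes Bourgain's theorem when $\alpha<1$.

\section{Preliminaries}

\subsection{Notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, where $C$ has only the dependence allowed in the theorem being proved. We write $X\sim Y$ if $X\lesssim Y\lesssim X$. The symbol $|E|$ denotes length for subsets of lines and circles, and area otherwise. The least number of $\delta$-balls needed to cover $E$ is $N_\delta(E)$. Points of $\sss^1$ are identified with angles, and we abbreviate $P_a(S\setminus\{a\})$ to $P_a(S)$.

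\subsection{Unions of intervals}

\begin{lemma}\label{intervals}
Let $0<r\leq1$, and let $E\subset\RR$ or $E\subset\sss^1$ be a union of intervals of length $\gtrsim r$. Then $N_r(E)\lesssim|E|/r$. Consequently $|E^{Cr}|\lesssim|E|$ for any fixed $C$.
\end{lemma}

\begin{proof}
Take a maximal $r$-separated subset of $E$. The $r$-balls about its points cover $E$. The open $r/2$-balls about them are disjoint, and each contains a part of $E$ of length $\gtrsim r$.
\end{proof}

\section{Visibility lower bounds}\label{lower}

We first outline the proof of Theorem \ref{thm-lower}. If $a\in G$, then many pairs $x,y\in\cA$ are almost collinear with $a$. Integrating in $a$, we can bound any measure on $G$ in terms of the mass it gives to thin strips. Length on a line gives $|G\cap\ell|\lesssim\Lambda$. This controls the area of $G$ in every strip, so a second application gives $|G|\lesssim\Lambda^2$. A third application, to length on a short segment, verifies the hypothesis of Bourgain's theorem.

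\subsection{A counting inequality}

Fix $R\geq2$ with $U\subset B(0,R)$, and note that $\delta\leq1/2$. The set of pairs $(a,e)$ with $e\in P_a(\cA)$ is $\sigma$-compact, so $G$ is a Borel set by Fubini's theorem. We may assume that $G\neq\emptyset$. For $a\in G$, each ball of $\cA$ projects to an arc of length $\gtrsim\delta$. Hence, by Lemma \ref{intervals},
\begin{equation}\label{e-cover}
\lambda\gtrsim\delta,\qquad N_\delta(P_a(\cA))\lesssim\lambda/\delta\quad\text{for all }a\in G.
\end{equation}
For distinct $x,y\in\cA$, let
\begin{equation*}
S_{x,y}:=\{a\in B(0,R):\ |\det(a-x,y-x)|\leq4R^2\delta\}.
\end{equation*}
This is the part of $B(0,R)$ within distance $4R^2\delta/|x-y|$ of the line through $x$ and $y$.

\begin{lemma}\label{count}
Let $\nu$ be a finite Borel measure carried by $G$, and let $F\subset\cA$ be a Borel set with $\mu(F)\geq1/2$. Then
\begin{equation}\label{e-count}
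\nu(G)\lesssim\frac\lambda\delta\int_F\int_F\nu(S_{x,y})\,d\mu(y)\,d\mu(x).
\end{equation}
If $\nu(S_{x,y})\leq M\delta/|x-y|$ for all distinct $x,y\in F$, then $\nu(G)\lesssim M\Lambda$.
\end{lemma}

\begin{proof}
Let $a\in G$. By \eqref{e-cover}, $F\setminus\{a\}$ is covered by $O(\lambda/\delta)$ disjoint sectors with vertex $a$ and angle at most $\delta$. By Cauchy--Schwarz, the pairs $(x,y)\in F\times F$ that lie in a common sector have $\mu\times\mu$-measure $\gtrsim\delta/\lambda$. For such a pair,
\begin{equation*}
|\det(a-x,y-x)|=|\det(x-a,y-a)|\leq|x-a|\,|y-a|\,\delta\leq4R^2\delta,
\end{equation*}
so that $a\in S_{x,y}$. Integrating with respect to $d\nu(a)$ gives \eqref{e-count}.

For the second claim, suppose first that $\alpha=1$. Then $\int|x-y|^{-1}d\mu(y)\lesssim|\log\delta|$. Indeed, the ball $|x-y|\leq\delta$ contributes $O(1)$ because $\mu$ has density $O(1/\delta)$, and each larger dyadic annulus contributes $O(1)$ by \eqref{e-def}. Thus \eqref{e-count} gives $\nu(G)\lesssim M\lambda|\log\delta|$.

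Now let $\alpha<1$ and $\nu(G)>0$, and put $t=M\delta/\nu(G)$. Then $\nu(S_{x,y})\leq\nu(G)\min(1,t/|x-y|)$, and by \eqref{e-def},
\begin{equation*}
\int\min\Big(1,\frac t{|x-y|}\Big)d\mu(y)=\int_0^1\mu(B(x,t/u))\,du\lesssim t^\alpha.
\end{equation*}
Thus \eqref{e-count} gives $1\lesssim(\lambda/\delta)t^\alpha$, that is, $\nu(G)\lesssim M\delta(\lambda/\delta)^{1/\alpha}=M\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lower}(A)}

Given a line $\ell$, let $F_\ell:=\cA\setminus\ell^{1/C_0}$, so that $\mu(F_\ell)\geq9/10$. We claim that
\begin{equation}\label{e-trans}
|\ell\cap S_{x,y}|\lesssim\delta/|x-y|\qquad\text{for distinct }x,y\in F_\ell.
\end{equation}
Let $a,a'\in\ell\cap S_{x,y}$. In an orthonormal frame whose first vector is parallel to $y-x$, both $a-x$ and $a'-x$ have the form $(O(1),O(\delta/|x-y|))$. Hence
\begin{equation*}
|a-a'|\dist(x,\ell)=|\det(a-x,a'-x)|\lesssim\delta/|x-y|,
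\end{equation*}
and \eqref{e-trans} follows since $\dist(x,\ell)\geq1/C_0$.

Apply Lemma \ref{count} with $F=F_\ell$ and with $\nu$ equal to length on $G\cap\ell$. By \eqref{e-trans} we may take $M\sim1$, and so
\begin{equation}\label{e-line}
L:=\sup_\ell|G\cap\ell|\lesssim\Lambda.
\end{equation}
Slicing $S_{x,y}$ by lines parallel to $y-x$ shows that $|G\cap S_{x,y}|\lesssim L\delta/|x-y|$. Apply Lemma \ref{count} again, with $F=\cA$ and with $\nu$ equal to area on $G$. We get
\begin{equation}\label{e-plane}
|G|\lesssim L\Lambda\lesssim\Lambda^2.
\end{equation}
For $\alpha=1$, this is \eqref{e-A}. For $\alpha<1$, put $\xi=\lambda\delta^{\alpha-1}$. If $\xi\leq1$, then $\Lambda\leq\xi$, and if $\xi>1$, then $|G|\leq|U|\lesssim\xi^2$. Either way \eqref{e-A} follows.\qed

\subsection{Proof of Theorem \ref{thm-lower}(B) for $\alpha<1$}

If $\lambda<\delta^{1-\alpha+\eta}$, then $\xi<\delta^\eta$. By \eqref{e-plane} and $\delta\lesssim\lambda$,
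\begin{equation*}
|G|\lesssim\xi^2\,\xi^{2(1-\alpha)/\alpha}\leq\xi^2\delta^{\epsilon_1}\lesssim\delta^{-2+2\alpha}\lambda^{2+\epsilon_1},\qquad\epsilon_1=2\eta(1-\alpha)/\alpha.
\end{equation*}
If $\alpha>2/3$, take $\eta=\epsilon_0=(3\alpha-2)/4$, for which $1-\alpha+\eta=\alpha/2-\epsilon_0$.\qed

\subsection{Proof of Theorem \ref{thm-lower}(B) for $\alpha=1$}

We now assume \eqref{e-rect}. By \eqref{e-plane}, it suffices to improve the bound on $L$.

\subsubsection{Non-concentration on a line}

\begin{lemma}\label{segment}
For every line segment $I$ of length $r>0$, we have $|G\cap I|\lesssim r^\kappa\lambda|\log\delta|$.
\end{lemma}

\begin{proof}
By \eqref{e-line} we may assume that $r\leq1$. We may also assume that there is a point $b\in G\cap I$. Let $\ell$ be the line containing $I$, and fix $x\in F_\ell$. If $S_{x,y}$ contains a point $a\in I$, then
\begin{equation*}
|\det(b-x,y-x)|\leq|\det(a-x,y-x)|+r|x-y|\lesssim\delta+r|x-y|.
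\end{equation*}
Since $|b-x|\geq1/C_0$, the point $y$ lies within $O(\delta+r|x-y|)$ of the line through $b$ and $x$. Thus for $t\geq\delta/r$, all such $y$ in $B(x,t)$ lie in one rectangle with sides $\sim rt$ and $\sim t$. By \eqref{e-rect}, they have $\mu$-measure $\lesssim r^\kappa t$.

Put $t_j=2^j\delta/r$. Split $F_\ell$ into the region $|x-y|\leq t_0$ and the regions $t_{j-1}<|x-y|\leq t_j$ for $j\geq1$. Only $O(|\log\delta|)$ of them are non-empty. On the $j$-th region we have $|I\cap S_{x,y}|\lesssim\delta/t_j$. This is trivial for $j=0$, and follows from \eqref{e-trans} for $j\geq1$. Each region therefore contributes $O(\delta r^\kappa)$ to $\int_{F_\ell}|I\cap S_{x,y}|\,d\mu(y)$. Now apply \eqref{e-count} with $F=F_\ell$ and with $\nu$ equal to length on $G\cap I$.
\end{proof}

\subsubsection{Bourgain's theorem and the conclusion}

We use the following case of Bourgain's projection theorem \cite{Bourgain}, in the formulation of He \cite[Theorem 1]{He}. For a recent simplified treatment, see O'Regan, Shmerkin and Wang \cite{OSW}.

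\begin{theorem}[Bourgain]\label{bourgain}
For every $\kappa>0$ there is a $\tau>0$ such that the following holds for all sufficiently small $\delta$. Let $X\subset B(0,1)\subset\RR^2$, and let $\sigma$ be a probability measure on $\RR/\pi\ZZ$. Suppose that $N_\delta(X)\geq\delta^{-1+\tau}$, and that for all $x$, $\theta$ and $r\geq\delta$,
\begin{equation*}
N_\delta(X\cap B(x,r))\leq\delta^{-\tau}r^\kappa N_\delta(X),\qquad
\sigma([\theta-r,\theta+r])\leq\delta^{-\tau}r^\kappa.
\end{equation*}
Then $N_\delta(\pi_\theta(X))\geq\delta^{-1/2-\tau}$ for a set of $\theta$ of positive $\sigma$-measure.
\end{theorem}

Let $\epsilon_0=\epsilon_1=\tau/2$, and let $\lambda<\delta^{1/2-\tau/2}$. We claim that $L\leq\lambda\delta^{\tau/2}$ if $\delta$ is small enough.

Suppose instead that $|G\cap\ell|>\lambda\delta^{\tau/2}$ for some line $\ell$. After a rigid motion, $\ell$ is the horizontal axis, and $\cA$ and $G$ are still within distance $O(1)$ of the origin. The projective map
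\begin{equation*}
\Phi(x_1,x_2):=(x_1/x_2,\ 1/x_2)
\end{equation*}
is Lipschitz on any region $\{|x|\lesssim1,\ |x_2|\gtrsim1\}$, maps it into another such region, and is its own inverse. It is therefore bi-Lipschitz on $F_\ell$. Let $X=c\,\Phi(F_\ell)$, with $c\sim1$ chosen so that $X\subset B(0,1)$.

Since $|F_\ell|\sim\delta$, we have $N_\delta(X)\gtrsim\delta^{-1}$. Since $\cA$ is a union of $\delta$-balls, for $r\geq\delta$ we have
\begin{equation*}
N_\delta(\cA\cap B(x,r))\lesssim\delta^{-2}|\cA\cap B(x,3r)|\lesssim r/\delta.
\end{equation*}
It follows that $N_\delta(X\cap B(x,r))\lesssim\min(r,1)N_\delta(X)$.

To $a=(t,0)\in G\cap\ell$ assign the angle $\theta_a=-\arctan t$. Let $\sigma$ be the image under $a\mapsto\theta_a$ of normalized length on $G\cap\ell$. This map is bi-Lipschitz because $|t|\lesssim1$, so Lemma \ref{segment} gives
\begin{equation*}
\sigma([\theta-r,\theta+r])\lesssim\delta^{-\tau/2}|\log\delta|\,r^\kappa.
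\end{equation*}
Thus Theorem \ref{bourgain} applies for small $\delta$. It provides an $a=(t,0)\in G\cap\ell$ with $N_\delta(\pi_{\theta_a}(X))\geq\delta^{-1/2-\tau}$.

On the other hand, for $x\in F_\ell$,
\begin{equation*}
\pi_{\theta_a}(\Phi(x))=\cos\theta_a\cdot\frac{x_1-t}{x_2}=\cos\theta_a\cdot\frac{e_1}{e_2},\qquad\text{where }(e_1,e_2)=P_a(x).
\end{equation*}
Here $|e_2|\gtrsim1$, so $\pi_{\theta_a}(X)$ is a Lipschitz image of $P_a(F_\ell)$. By \eqref{e-cover},
\begin{equation*}
N_\delta(\pi_{\theta_a}(X))\lesssim\lambda/\delta<\delta^{-1/2-\tau/2}.
\end{equation*}
For small $\delta$ this is a contradiction, and the claim is proved.

Since $\delta\lesssim\lambda$, the claim gives $L\lesssim\lambda^{1+\epsilon_1}$. The same bound is trivial for $\delta\gtrsim1$, because then $\lambda\gtrsim1$. Now \eqref{e-plane} yields $|G|\lesssim\lambda^{2+\epsilon_1}|\log\delta|$, which is \eqref{e-B}.\qed

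\section{Pointwise upper bound}\label{upper}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Place the origin at $a$, and let $k=\lfloor n/2\rfloor$ and $\delta=\rho^k$. Since $\cJ_n\subset\cJ_{2k}$, it suffices to bound the length of $E:=P_0(\cJ_{2k})$.

Every $\Fav(\cJ_k)$ is positive, so we may assume that $k$ is large. As $\cJ_k$ lies within $O(\delta)$ of $\cJ$, we then have $|x|\sim1$ on $\cJ_k$, and $P_0$ is Lipschitz there. If $\cJ$ lies in a line, then $|E|\lesssim|\cJ_k|\sim\Fav(\cJ_k)\lesssim\sqrt{\Fav(\cJ_k)}$, and we are done. Otherwise $\cJ_0$ contains a disc, so every linear projection of $\cJ_k$ is a union of intervals of length $\gtrsim\delta$. Put
\begin{equation*}
h(\theta):=|\pi_{\theta+\pi/2}(\cJ_k)|.
\end{equation*}

By self-similarity, $\cJ_{2k}$ is the union of $s^k\leq1/\delta$ translates of $\delta\cJ_k$, which we call \textbf{pieces}. Partition $\sss^1$ into arcs $I$ of length $\sim\delta$. Let $m_I$ be the number of pieces whose radial projection meets $I$. Each piece has diameter $O(\delta)$, so its projection meets $O(1)$ arcs. Hence
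\begin{equation}\label{e-mass}
\sum_I\delta m_I\lesssim1.
\end{equation}

\emph{Step 1: one piece.} We claim that if $Q$ is a piece and $P_0(Q)$ meets $I$, then
\begin{equation}\label{e-piece}
|P_0(Q)|\lesssim\delta h(\theta)\qquad\text{for every }\theta\in I.
\end{equation}
Use the coordinates $u=\pi_\theta(x)$ and $v=\pi_{\theta+\pi/2}(x)$. On $Q$ we have $v=O(\delta)$ and $u=u_0+O(\delta)$, for some constant $u_0\sim1$. Therefore
\begin{equation*}
P_0(x)=\theta+\arctan\frac vu=\theta+\arctan\frac{v+O(\delta^2)}{u_0}.
\end{equation*}
As $x$ ranges over $Q$, the coordinate $v$ ranges over a translate of $\delta\pi_{\theta+\pi/2}(\cJ_k)$. This set has length $\delta h(\theta)$ and is a union of intervals of length $\gtrsim\delta^2$. By Lemma \ref{intervals}, its $O(\delta^2)$-neighbourhood has length $\lesssim\delta h(\theta)$. Since $\arctan$ is Lipschitz, \eqref{e-piece} follows.

\emph{Step 2: summation.} By \eqref{e-piece}, we have $|E\cap I|\lesssim\delta m_Ih(\theta)$ for every $\theta\in I$. Integrating over $\theta\in I$, and using $|E\cap I|\leq|I|$, we obtain
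\begin{equation*}
|E\cap I|^2\leq|I|\,|E\cap I|\lesssim\delta m_I\int_Ih.
\end{equation*}
By Cauchy--Schwarz and \eqref{e-mass},
\begin{equation*}
|E|\lesssim\sum_I(\delta m_I)^{1/2}\Big(\int_Ih\Big)^{1/2}
\leq\Big(\sum_I\delta m_I\Big)^{1/2}\Big(\int_0^{2\pi}h\Big)^{1/2}
\lesssim\sqrt{\Fav(\cJ_k)}.
\end{equation*}
The constants depend on $a$ only through upper and lower bounds for $\dist(a,\cJ)$, which gives the stated uniformity.
\end{proof}

\section{A sharp example for $\alpha<1$}\label{example}

Let $0<\alpha<1$, and let $K\subset[1/8,1/4]$ be a Cantor set generated by two homotheties of ratio $2^{-1/\alpha}$. Let $K_\delta$ be a maximal $\delta$-separated subset of $K$, and let $o=(1/2,1/2)$. For small $\delta$, define $\cA$ as the union of the $\delta$-balls centred at the points
\begin{equation*}
o+t\Big(\cos\frac{j\pi}{20},\ \sin\frac{j\pi}{20}\Big),\qquad t\in K_\delta,\quad j=0,\dots,19.
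\end{equation*}

Bounded overlap is clear, and the first two conditions in \eqref{e-def} follow from the Ahlfors regularity of $K$. Any line makes an angle of at least $\pi/40$ with all but at most one of the twenty rays. Hence $\mu(\ell^r)\leq1/20+O((r+\delta)^\alpha)$, which gives the third condition for large $C_0$.

Now let $\delta\leq r\leq1/16$ and $|a-o|\leq r$. On each ray, $P_a$ is $O(r)$-Lipschitz as a function of $t\in[1/8,1/4]$. The set $K$ is covered by $O((r/\delta)^\alpha)$ intervals of length $\delta/r$. Each corresponding part of $\cA$ subtends an angle $O(\delta)$ at $a$, and so
\begin{equation*}
\vis(a;\cA)\lesssim\delta^{1-\alpha}r^\alpha.
\end{equation*}
Take $U=[0,1]^2$ and $r=c\Lambda$ with $c$ small. For $C\delta\leq\lambda\leq\delta^{1-\alpha}$ with $C$ large, we conclude that $G\supset B(o,c\Lambda)$. Thus $|G|\sim\Lambda^2$ throughout this range.

\begin{thebibliography}{99}

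\bibitem{BLZ} M. Bond, I. {\L}aba, J. Zahl, \emph{Quantitative visibility estimates for unrectifiable sets in the plane}, Trans. Amer. Math. Soc. 368 (2016), 5475--5513; arXiv:1306.5469.

\bibitem{Bourgain} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.

\bibitem{CDT} L. Cladek, B. Davey, K. Taylor, \emph{Upper and lower bounds on the rate of decay of the Favard curve length for the four-corner Cantor set}, Indiana Univ. Math. J. 71 (2022), 1003--1025.

\bibitem{He} W. He, \emph{Orthogonal projections of discretized sets}, J. Fractal Geom. 7 (2020), 271--317; arXiv:1710.00795.

\bibitem{Kaufman} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

\bibitem{LMT} I. {\L}aba, A. McDonald, K. Taylor, \emph{Favard length and generalized projections}, preprint, arXiv:2607.28793.

\bibitem{Marshall} C. Marshall, \emph{Improved power laws for the Favard length problem in all dimensions}, preprint, arXiv:2509.02882, version of July 2026.

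\bibitem{Marstrand} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) 4 (1954), 257--302.

\bibitem{Mattila} P. Mattila, \emph{Orthogonal projections, Riesz capacities, and Minkowski content}, Indiana Univ. Math. J. 39 (1990), 185--198.

\bibitem{NPV} F. Nazarov, Y. Peres, A. Volberg, \emph{The power law for the Buffon needle probability of the four-corner Cantor set}, St. Petersburg Math. J. 22 (2011), 61--72.

\bibitem{OSW} W. O'Regan, P. Shmerkin, H. Wang, \emph{Simple proofs of discretised projection theorems}, preprint, arXiv:2511.21656.

\bibitem{SS} K. Simon, B. Solomyak, \emph{Visibility for self-similar sets of dimension one in the plane}, Real Anal. Exchange 32 (2006/07), 67--78.

\end{thebibliography}

\end{document}
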